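\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand\Oh{\mathcal O}
\newcommand\sE{\mathcal E}
\newcommand\sF{\mathcal F}
\newcommand\sG{\mathcal G}
\newcommand\sH{\mathcal H}
\newcommand\sI{\mathcal I}
\newcommand\sJ{\mathcal J}
\newcommand\sK{\mathcal K}
\newcommand\sL{\mathcal L}
\newcommand\sN{\mathcal N}
\newcommand\sP{\mathcal P}
\newcommand\sQ{\mathcal Q}
\newcommand\om{\omega}
\newcommand\PP{\mathbb P}
\newcommand\La{\Lambda}
\newcommand\sHom{\mathcal H\mathit{om}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
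\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}

\title{Equations and syzygies of nonreduced curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the curve embedding theorem of Catanese, Franciosi, Hulek and Reid, a divisor of degree at least $2p_a+1$ on all subcurves of a Cohen--Macaulay curve is very ample. We prove that degree $2p_a+1+p$ gives property $N_p$ on every generically planar curve, reduced or not, and that degree $2p_a+2$ gives a Koszul ring on every Cohen--Macaulay curve. Both bounds are sharp. Without planarity, the first statement is false for every $p\ne1$.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of any characteristic, and $C$ a projective Cohen--Macaulay curve over $k$, which may have several components and nilpotents. For a Cartier divisor $H$ on $C$ and an integer $c\ge1$, consider the condition
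\begin{equation}
HB\ge 2p_aB+c\quad\text{for every subcurve $B\subseteq C$.}
\tag{$*_c$}
\end{equation}
The curve embedding theorem (\cite{CFHR}, Theorem~1.1) shows that $(*_1)$ makes $H$ very ample, and that for this it is enough to test the generically Gorenstein subcurves. We ask what $(*_c)$ says about the equations of the embedded curve.

Put $V=H^0(\Oh_C(H))$ and
\[
R=k\oplus\bigoplus_{n\ge1}H^0(\Oh_C(nH)),\qquad
K_{i,q}(C,H)=\Tor_i^{\Sym V}(R,k)_{i+q}.
\]
A very ample $H$ has \emph{property $N_p$} if $K_{i,q}(C,H)=0$ for $i\le p$ and $q\ge2$. Thus $N_0$ is normal generation, $N_1$ adds that quadrics generate the ideal of $C$, and $N_p$ adds that the next $p-1$ steps of the resolution are linear.

We call $C$ \emph{generically planar} if the maximal ideal of $\Oh_{C,\eta}$ is principal at each generic point $\eta$. This holds for every reduced curve, whatever its singularities, and for every effective Weil divisor on a normal surface.

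\begin{theorem}[Curve syzygy theorem]\label{th:Np}
Let $C$ be generically planar and $p\ge0$. If $HB\ge2p_aB+1+p$ for every subcurve $B\subseteq C$, then $H$ has property $N_p$.
\end{theorem}

Every subcurve of such a curve is generically Gorenstein. So for $p=0$ the hypothesis is exactly the first alternative of the curve embedding theorem, and the conclusion improves from very ample to normally generated.

For nonsingular curves, Theorem~\ref{th:Np} is Green's theorem (\cite{Gr1}, Theorem~4.a.1). The case $p=0$ for reduced curves is due to Franciosi \cite{Fr}; see also Franciosi and Tenni \cite{FT}, Theorem~4.2. The paper \cite{Fr} also has a criterion for normal generation on nonreduced curves, under a different hypothesis on $H$. Ran \cite{Ra} proves $N_p$ for a class of reduced curves under a bound on each irreducible component, and a remark in \S2 of that paper asserts the nodal case of Theorem~\ref{th:Np}. Property $N_p$ on singular curves is also the subject of \cite{BF}, which we have not been able to consult. We make no claim of priority for reduced curves.

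The next result has no hypothesis on $C$.

\begin{theorem}[Koszul embeddings]\label{th:Koszul}
Let $C$ be any Cohen--Macaulay curve. If $HB\ge2p_aB+2$ for every subcurve $B\subseteq C$, then $R$ is a Koszul algebra. In particular, $H$ is normally generated and the ideal of $C$ is generated by quadrics.
\end{theorem}

For nonsingular curves this is due to Butler \cite{Bu}; see also Polishchuk \cite{Po}. These two theorems suggest that Green's bound should hold on all Cohen--Macaulay curves. It does not.

\begin{theorem}[Counterexamples]\label{th:ex}
There are irreducible Cohen--Macaulay curves $C$ with very ample divisors $H$ of each of the following kinds.
\begin{enumerate}
\item[(a)] $(*_1)$ holds but $H$ is not normally generated. Here $C\subset\PP^5$ has degree $9$, arithmetic genus $4$ and embedding dimension $3$.
\item[(b)] For any given $p\ge2$, the condition $(*_{2p-1})$ holds but $N_p$ fails.
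\item[(c)] For any given $c$, the inequality $HB\ge2p_aB+c$ holds for every generically Gorenstein subcurve $B$, but $H$ is not normally generated.
\end{enumerate}
\end{theorem}

Since $2p-1\ge p+1$ for $p\ge2$, we obtain a complete answer for Green's bound: \emph{$(*_{p+1})$ implies $N_p$ on all Cohen--Macaulay curves if and only if $p=1$.}

The two positive results use the automatic adjunction lemma of \cite{CFHR} in different ways.
\begin{enumerate}
\item[(i)] For Theorem~\ref{th:Np}, it gives a lower bound on the linear span of each subcurve. We combine this with Green's duality \cite{Gr1} and linear syzygy theorem \cite{Gr2}; compare \cite{Ei}, Chap.~8 for nonsingular curves. Planarity serves only to make the number of subcurves finite.
\item[(ii)] For Theorem~\ref{th:Koszul}, it gives a bound of Clifford type for sheaves of any rank. With this bound we can iterate kernels of evaluation maps, as Butler does.
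\end{enumerate}

\begin{remarks}
(1) The bounds in Theorems~\ref{th:Np} and~\ref{th:Koszul} are sharp already for elliptic curves, where degree $p+2$ never gives $N_p$. By Theorem~\ref{th:ex}, (a), the bound in Theorem~\ref{th:Koszul} is optimal even for normal generation alone. By (c), one cannot restrict it to generically Gorenstein subcurves.

(2) The second alternative of the curve embedding theorem allows some subcurves with $HB=2p_aB$. It does not imply normal generation even for nonsingular curves, because of the hyperelliptic case (see \cite{GL}).

(3) For $p\ge2$ we do not know whether some $(*_c)$, with $c$ depending only on $p$, implies $N_p$ on all Cohen--Macaulay curves. By Theorem~\ref{th:ex}, (b), such a $c$ would be at least $2p$.
\end{remarks}

\subsection*{Conventions}
A \emph{curve} is a nonempty projective $k$-scheme of pure dimension $1$ without embedded points. A \emph{subcurve} is a closed subscheme which is a curve, possibly $C$ itself. All sheaves are coherent, and \emph{torsion free} means having no nonzero subsheaf of finite length.

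Serre duality identifies $H^1(\sF)^*$ with $\Hom(\sF,\om_C)$. On torsion free sheaves, $\sF^\dagger=\sHom(\sF,\om_C)$ is an exact involution. It preserves lengths at generic points, interchanges $h^0$ and $h^1$, and takes $\Oh_B$ to $\om_B$.

\subsection*{Notation}
\begin{description}
\item[$\sF(n)$] The sheaf $\sF\otimes\Oh_C(nH)$.
\item[$d(\sF)$] The coefficient in $\chi(\sF(n))=\chi(\sF)+n\,d(\sF)$. It depends only on the generic lengths of $\sF$. For ample $H$, it is positive unless $\sF$ has finite length.
\item[$e,f$] The additive functions $e=2\chi+d$ and $f=2\chi-d$. Both equal $2\ell$ on a sheaf of finite length $\ell$. We have $f(\sF(1))=e(\sF)$, and $f(\sF^\dagger)=-e(\sF)$ for torsion free $\sF$.
\item[$e(B)$] The number $e(\Oh_B)=HB-2p_aB+2$. Thus $(*_c)$ reads $e(B)\ge c+2$.
\item[$M_\sF$] The kernel of $H^0(\sF)\otimes_k\Oh_C\to\sF$. We write $M=M_{\Oh_C(1)}$.
\end{description}

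\section{Subcurves and their spans}

In this section we assume $(*_c)$ for some $c\ge1$. Then $H$ is very ample by \cite{CFHR}, Theorem~1.1, so $f\le e$.

Automatic adjunction (\cite{CFHR}, Lemma~2.4) says the following. If $\psi\colon\sF\to\om_C$ is nonzero, then $\Ann\psi$ defines a subcurve $A$, and $\im\psi$ is a subsheaf of $\om_A\subset\om_C$ of finite colength $\delta$. Hence
\begin{equation}\label{eq:adj}
f(\im\psi)=-e(A)-2\delta\le-c-2.
\end{equation}

\begin{definition}
A sheaf is \emph{positive} if all its quotients have $f\ge0$.
\end{definition}

\begin{lemma}\label{lem:pos}
\begin{enumerate}
\item[(a)] Every globally generated sheaf has $e\ge0$. In particular, $\Oh_C(1)$ is positive.
\item[(b)] If $\sF$ is positive, then $\sF(1)$ is positive, $H^1(\sF)=0$, and $\sF$ is globally generated.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Modulo its torsion, a quotient of $\Oh_C$ is either zero or the structure sheaf of a subcurve, so it has $e\ge0$. A globally generated sheaf is a successive extension of quotients of $\Oh_C$.

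(b) The first assertion follows from $f\le e$, and the second from (\ref{eq:adj}) and duality. If $\sF$ is not globally generated, all its sections lie in a subsheaf $\sF'$ of colength $1$. Then $H^1(\sF')\ne0$, so there is a nonzero $\psi\colon\sF'\to\om_C$. By (\ref{eq:adj}), $f(\sF/\ker\psi)\le-c<0$, a contradiction.
\end{proof}

A subcurve may carry nonconstant functions, and $|H|$ may cut out an incomplete system on it. The next lemma bounds both defects.

\begin{lemma}\label{lem:def}
Every subcurve $B\subseteq C$ satisfies
\begin{enumerate}
\item[(a)] $e(B)\ge2h^0(\Oh_B)+c$;
\item[(b)] $e(B)\ge2h^1(\sI_B(1))+c+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction on $HB$. If $h^0(\Oh_B)=1$, this is $(*_c)$. Otherwise the finite $k$-algebra $H^0(\Oh_B)$ is not a field, so it contains a zerodivisor $u\ne0$. Then $u\Oh_B\cong\Oh_{B_1}$ for a subcurve $B_1\subsetneq B$. Since $HB_1<HB$, the sheaf $\Oh_B/u\Oh_B$ has $1$-dimensional support. Dividing it by its torsion, of length $\ell$ say, gives $\Oh_{B_2}$ for a subcurve $B_2\subsetneq B$. Now
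\[
e(B)=e(B_1)+e(B_2)+2\ell,\qquad
h^0(\Oh_B)\le h^0(\Oh_{B_1})+h^0(\Oh_{B_2})+\ell,
\]
so $e(B)-2h^0(\Oh_B)\ge2c\ge c$.

(b) We use descending induction on $HB$. If $H^1(\sI_B(1))=0$, in particular if $B=C$, this is again $(*_c)$. Otherwise choose a nonzero $\psi\colon\sI_B(1)\to\om_C$, with $A$ and $\delta$ as in (\ref{eq:adj}). Write $\ker\psi=\sI_{B'}(1)$. The sequence
\[
0\to(\im\psi)(-1)\to\Oh_{B'}\to\Oh_B\to0
\]
shows that $B'$ is a subcurve strictly containing $B$, and that
\[
e(B)=e(B')+e(A)+2\delta.
\]
Since $h^1(\im\psi)\le h^1(\om_A)+\delta=h^0(\Oh_A)+\delta$, we also have
\[
h^1(\sI_B(1))\le h^1(\sI_{B'}(1))+h^0(\Oh_A)+\delta.
\]
The result follows from the inductive hypothesis for $B'$ and from (a) for $A$.
\end{proof}

\begin{proposition}[Span of a subcurve]\label{pro:span}
Every subcurve $B\subseteq C$ satisfies
\[
h^0(\sI_B(1))+h^0(\om_B)\le\dim V-c-1.
\]
\end{proposition}

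\begin{proof}
As $H^1(\Oh_C(1))=0$, we have
\begin{align*}
h^0(\sI_B(1))&=\dim V-\chi(\Oh_B(1))+h^1(\sI_B(1)),\\
h^0(\om_B)&=h^0(\Oh_B)-\chi(\Oh_B).
\end{align*}
Their sum is $\dim V-e(B)+h^0(\Oh_B)+h^1(\sI_B(1))$. Now take the average of the two inequalities of Lemma~\ref{lem:def}.
\end{proof}

\section{Syzygies of generically planar curves}

We need Green's linear syzygy theorem (\cite{Gr2}; \cite{Ei}, Theorem~7.1) in the following form. A short proof, valid in any characteristic, is included at the end of the section. Here $\PP(W)$ is the space of lines in $W$, and $\dim\emptyset=-\infty$.

\begin{theorem}[Green]\label{th:green}
Let $V\otimes W\to W_1$, written $s\otimes\varphi\mapsto s\varphi$, be a map of finite dimensional vector spaces, and let $j\ge1$. Set
\[
\Sigma_n=\bigl\{[\varphi]\in\PP(W)\bigm|\dim\{s\in V\mid s\varphi=0\}\ge n\bigr\}.
\]
If $\dim\Sigma_n<j-n$ for all $n\ge0$, then the Koszul differential $\La^jV\otimes W\to\La^{j-1}V\otimes W_1$ is injective.
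\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:Np}]
\emph{Step I: reduction to one vanishing.} The sheaf $M$ is locally free of rank $\dim V-1$, with determinant $\Oh_C(-1)$, and there are exact sequences
\begin{equation}\label{eq:wedge}
0\to\La^{i+1}M\to\La^{i+1}V\otimes\Oh_C\to(\La^iM)(1)\to0.
\end{equation}
The Koszul cycles in $\La^iV\otimes R_q$ are the sections of $(\La^iM)(q)$, for $q\ge1$. By Lemma~\ref{lem:pos}, $H^1(\Oh_C(n))=0$ for $n\ge1$. Therefore
\begin{equation}\label{eq:K}
K_{i,q}(C,H)=H^1\bigl((\La^{i+1}M)(q-1)\bigr)\quad\text{for $q\ge2$.}
\end{equation}
By (\ref{eq:wedge}), this sheaf is a quotient of a sum of copies of $\Oh_C(q-2)$, so the group vanishes for $q\ge3$. The hypothesis for $p$ implies the hypothesis for every $i\le p$. It thus suffices to prove $K_{p,2}(C,H)=0$.

\smallskip
\emph{Step II: duality.} Put $W=H^0(\om_C)$ and $j=\dim V-p-2$. Proposition~\ref{pro:span}, with $B=C$ and $c=p+1$, gives $j\ge\dim W$. Since $(\La^{p+1}M^\vee)(-1)\cong\La^jM$, the dual of $K_{p,2}(C,H)$ is
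\[
H^0(\La^jM\otimes\om_C)
=\ker\bigl\{\La^jV\otimes W\to\La^{j-1}V\otimes H^0(\om_C(1))\bigr\}.
\]
This holds even if $\om_C$ is not invertible, because the sequences (\ref{eq:wedge}) split locally. We may assume that $W\ne0$, so that $j\ge1$.

\smallskip
\emph{Step III: the dimension count.} Let $0\ne\varphi\in W$, and let $B$ be the subcurve defined by $\Ann\varphi$. Then $\varphi\in H^0(\om_B)$, and the sections $s\in V$ with $s\varphi=0$ form the space $H^0(\sI_B(1))$. Hence $\Sigma_n$ is contained in the union of the spaces $\PP(H^0(\om_B))$, over the subcurves with $h^0(\sI_B(1))\ge n$. By Proposition~\ref{pro:span}, each of these spaces has dimension less than $j-n$.

A subcurve is determined by its ideals in the Artinian rings $\Oh_{C,\eta}$. As $C$ is generically planar, every such ideal is a power of the maximal ideal. So the union is finite, $\dim\Sigma_n<j-n$, and Theorem~\ref{th:green} applies.
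\end{proof}

Following \cite{CFHR}, Definition~3.1, a generically planar Gorenstein curve is \emph{numerically $m$-connected} if $K_CB-(2p_aB-2)\ge m$ for every subcurve $B\subsetneq C$. Substituting this in Theorem~\ref{th:Np} gives the following.

\begin{corollary}[Adjoint divisors]
Let $C$ be a generically planar, numerically $m$-connected Gorenstein curve. Let $L$ be a Cartier divisor with $LC\ge p+3$, and with $LB\ge p+3-m$ for all subcurves $B\subsetneq C$. Then $K_C+L$ has property $N_p$. \qed
\end{corollary}

\subsection*{Appendix: Proof of Theorem~\ref{th:green}}
On $\PP(W)$, multiplication defines a map $V\otimes\Oh\to W_1\otimes\Oh(1)$. Dualise the degree $j$ part of its Koszul complex and twist by $\Oh(1)$. This gives a complex $\sK_j\to\dots\to\sK_0$ with
\[
\sK_i=(\La^{j-i}V\otimes\Sym^iW_1)^*\otimes\Oh(1-i).
\]
We must show that $H^0(\sK_1)\to H^0(\sK_0)$ is onto, since it is the transpose of the map in the statement.

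At a point $[\varphi]$, let $N$ be the kernel of $\varphi\colon V\to W_1$. The $i$th homology of the complex of fibres is dual to $\La^{j-i}N\otimes\Sym^i(W_1/V\varphi)$. Therefore the homology sheaf $\sH_i$ of $\sK_\bullet$ is supported on $\Sigma_{j-i}$, which has dimension less than $i$. So $H^i(\sH_i)=0$ for all $i$, and the hypercohomology $\mathbb H^0(\sK_\bullet)$ is zero.

On the other hand, $H^{i-1}(\sK_i)=0$ for $i\ge2$. So no higher differential of the spectral sequence with terms $H^q(\sK_i)$ reaches $H^0(\sK_0)$. Thus the cokernel of $H^0(\sK_1)\to H^0(\sK_0)$ injects into $\mathbb H^0(\sK_\bullet)=0$. \qed

\section{The Koszul property}

In this section $C$ is any curve and $(*_2)$ holds. On the subsheaves of a fixed sheaf $\sE$, the integer valued functions $f\le e$ are bounded above by $h^0(\sE)+h^0(\sE(1))$. Hence the maxima and minima used below are attained.

\begin{definition}
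A sheaf is \emph{intermediate} if all its quotients have $e\ge0$ and all its subsheaves have $f\le0$.
\end{definition}

These sheaves take the place of the semistable bundles of slope between $0$ and $2g-2$ on a nonsingular curve. The induction in the next proof is in the spirit of Xiao's proof of Clifford's theorem for such bundles (\cite{BGN}, Theorem~2.1). Case~2 adapts the classical argument by Hopf's lemma.

\begin{proposition}\label{pro:cliff}
If $\sE$ is intermediate, then $2h^0(\sE)+2h^1(\sE)\le d(\sE)$. Equivalently, $4h^0(\sE)\le e(\sE)$.
\end{proposition}

\begin{proof}
An intermediate sheaf is torsion free. We use induction on $d(\sE)$. Set $U=\Hom(\Oh_C,\sE)$ and $U'=\Hom(\sE,\om_C)$, of dimensions $h^0=h^0(\sE)$ and $h^1=h^1(\sE)$. If $U=0$ the assertion is $e(\sE)\ge0$, and if $U'=0$ it is $f(\sE)\le0$. So assume that both are nonzero.

\smallskip
\emph{Case 1: $\tau\sigma=0$ for some nonzero $\sigma\in U$ and $\tau\in U'$.} Among the subsheaves of $\sE$ containing $\im\sigma$, choose $\sE'$ with $f(\sE')$ maximal. Then $\sE'/\im\sigma$ is positive, and every subsheaf of $\sE/\sE'$ has $f\le0$. A positive sheaf has no nonzero map to $\om_C$, so $\tau$ vanishes on $\sE'$. Thus $0\ne\sE'\ne\sE$.

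The sheaf $\sE/\sE'$ is intermediate, since its quotients are quotients of $\sE$. So is $\sE'$: its subsheaves are subsheaves of $\sE$, and each of its quotients is an extension of a quotient of $\sE'/\im\sigma$ by a quotient of $\Oh_C$, both having $e\ge0$. Being nonzero and torsion free, $\sE'$ and $\sE/\sE'$ both have $0<d<d(\sE)$. As $h^0+h^1$ is subadditive, we conclude by induction.

\smallskip
\emph{Case 2: $\tau\sigma\ne0$ whenever $\sigma$ and $\tau$ are nonzero.} Composition defines a morphism $\PP(U)\times\PP(U')\to\PP(H^0(\om_C))$. It is finite, because the pullback of $\Oh(1)$ is ample. So the pairs with a given nonzero product form a set of dimension at most $1$. Consider
\[
X=\{(\sigma,\tau,\sigma',\tau')\mid
\sigma,\sigma'\in U\setminus0,\ \ \tau,\tau'\in U'\setminus0,\ \ \tau\sigma'=\tau'\sigma\}.
\]
Projecting to $(\sigma',\tau)$ shows that $\dim X\le h^0+h^1+1$. Hence the projection to $(\sigma,\tau)$ has a fibre of dimension at most $1$; fix such a pair $(\sigma,\tau)$. This fibre is the set of nonzero vectors in the kernel of
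\[
U\oplus U'\to H^0(\om_C),\qquad(\sigma',\tau')\mapsto\tau\sigma'-\tau'\sigma.
\]
The image of this linear map therefore has dimension at least $h^0+h^1-1$.

The image is killed by $\sI=\Ann\sigma\cap\Ann\tau$. Since $\Oh_C/\sI$ embeds in $\sE\oplus\sE^\dagger$, the ideal $\sI$ defines a subcurve $B$, and
\begin{equation}\label{eq:hopf}
h^0+h^1\le h^0(\om_B)+1.
\end{equation}
Put $\sJ=\Ann\tau$. Then $\sJ/\sI\cong\sJ\sigma\subset\ker\tau$, and $d(\Oh_C/\sJ)=d(\im\tau)$ by automatic adjunction. Hence $HB\le d(\ker\tau)+d(\im\tau)=d(\sE)$. Finally, Lemma~\ref{lem:def}, (a) with $c=2$ gives
\[
HB=e(B)-2h^0(\Oh_B)+2h^0(\om_B)\ge2+2h^0(\om_B).
\]
Together with (\ref{eq:hopf}), this proves the proposition.
\end{proof}

\begin{proposition}\label{pro:ker}
If $\sF$ is positive, then so is $M_\sF(1)$.
\end{proposition}

\begin{proof}
Choose a quotient $\sQ$ of $M_\sF$ with $e(\sQ)$ minimal. We must show that $e(\sQ)\ge0$. By minimality, every subsheaf of $\sQ$ has $f\le e\le0$.

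By Lemma~\ref{lem:pos}, $\sF$ is globally generated. Dividing $H^0(\sF)\otimes\Oh_C$ by the kernel of $M_\sF\to\sQ$ gives an extension
\[
0\to\sQ\to\sE\to\sF\to0
\]
in which $\sE$ is globally generated and $H^0(\sE)\to H^0(\sF)$ is onto.

Choose $\sP\subset\sE$ with $f(\sP)$ maximal. Then $\sP$ is positive, so that $4h^0(\sP)=4\chi(\sP)=e(\sP)+f(\sP)$. By maximality and Lemma~\ref{lem:pos}, (a), the sheaf $\sE/\sP$ is intermediate. Moreover $f(\sP)\le f(\sF)$, because $f(\sP\cap\sQ)\le0$ and the cokernel of $\sP\to\sF$ has $f\ge0$. Proposition~\ref{pro:cliff} now gives
\begin{align*}
4h^0(\sF)\le4h^0(\sE)&\le e(\sP)+f(\sP)+e(\sE/\sP)\\
&\le e(\sQ)+e(\sF)+f(\sF)=e(\sQ)+4h^0(\sF).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Koszul}]
For a positive sheaf $\sF$, consider the graded $R$-module $\Gamma(\sF)=\bigoplus_{n\ge0}H^0(\sF(n))$. By Proposition~\ref{pro:ker} and Lemma~\ref{lem:pos}, $H^1(M_\sF(n))=0$ for $n\ge1$. Since $R_0=k$, the sequence
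\[
0\to\Gamma(M_\sF(1))(-1)\to H^0(\sF)\otimes_kR\to\Gamma(\sF)\to0
\]
is exact in every degree. As $M_\sF(1)$ is again positive, we can repeat the construction indefinitely. This gives a linear free resolution of $\Gamma(\sF)$ over $R$.

The maximal ideal of $R$ is $\Gamma(\Oh_C(1))(-1)$. So $k$ has a linear resolution over $R$, that is, $R$ is Koszul. A Koszul algebra is generated in degree $1$ with relations in degree $2$, which gives the last assertion.
\end{proof}

\section{Counterexamples}

All the examples are square zero thickenings. Let $D$ be an integral curve with a Cartier divisor $H$ of degree at least $2p_aD+1$. In this section $V$ and $M$ refer to $(D,H)$. For a torsion free sheaf $\sF$ on $D$, set
\[
C_\sF=\Spec_D\bigl(\Oh_D\oplus\sF(-1)\bigr),
\]
where $\sF(-1)$ is an ideal of square zero. We write $H$ also for the pullback of $H$ to $C_\sF$.

The ideal of a subcurve of $C_\sF$ lies in the nilradical $\sF(-1)$. Hence the subcurves are the $C_{\sF'}$, where $\sF'$ is a torsion free quotient of $\sF$, possibly zero. They satisfy
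\begin{equation}\label{eq:rope}
e(C_{\sF'})=e(D)+f(\sF').
\end{equation}
The socle of the generic local ring shows that $C_{\sF'}$ is generically Gorenstein exactly when $\sF'$ has rank at most $1$.

\begin{lemma}\label{lem:fail}
Let $p\ge0$ and $\sG=(\La^pM)(1)$. Let $\sQ\ne0$ be a torsion free quotient of $M_\sG$ with $H^0(\sQ)=0$, and put $\sF=\sQ^\dagger$. Then $K_{p,2}(C_\sF,H)\ne0$.
\end{lemma}

\begin{proof}
The vector bundle $\sG$ is globally generated by (\ref{eq:wedge}), and $H^1(\sF)=0$. So the multiplication map
\[
\mu\colon H^0(\sG)\otimes H^0(\sF)\to H^0(\sG\otimes\sF)
\]
has cokernel $H^1(M_\sG\otimes\sF)$. This is nonzero, by duality applied to the nonzero map $M_\sG\otimes\sF\to\sQ\otimes\sQ^\dagger\to\om_D$. Choose
\[
z\in H^0(\sG\otimes\sF)\subset\La^pV\otimes H^0(\sF(1))
\]
outside the image of $\mu$. It is a cycle in the Koszul complex of $(C_\sF,H)$, and we claim that it is not a boundary.

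Give $\Oh_D$ weight $0$ and $\sF(-1)$ weight $1$. The Koszul differential $\partial$ preserves weights, and $z$ has weight $1$. The linear forms on $C_\sF$ are $V\oplus H^0(\sF)$; let $\{y_a\}$ be a basis of $H^0(\sF)$. If $z$ is a boundary, there are $\alpha_a\in\La^{p+1}V$ and $\beta_a\in\La^pV\otimes V$ with
\[
z=\partial\sum_a(\alpha_a\otimes y_a+y_a\wedge\beta_a)
=\sum_a(\partial\alpha_a+\beta_a)\,y_a-\sum_ay_a\wedge\partial\beta_a.
\]
No $y_a$ occurs in the exterior factor of $z$, so every $\partial\beta_a=0$. Then $\partial\alpha_a+\beta_a\in H^0(\sG)$, and $z$ lies in the image of $\mu$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ex}, (a) and (c)]
Take $D$ nonsingular and $p=0$. Then $M_\sG=M$ and $H^0(M)=0$. Apply Lemma~\ref{lem:fail} with $\sQ=M$ and $\sF=M^\vee\otimes\om_D$. It shows that $H$ is not normally generated on $C=C_\sF$.

A torsion free quotient of $\sF$ of rank $1$ has the form $\sF'=\sL\otimes\om_D$, where $\sL$ is a line bundle quotient of $M^\vee$. Such an $\sL$ is globally generated, and is nontrivial because $H^0(M)=0$. So $\deg\sL$ is at least the gonality of $D$. By (\ref{eq:rope}),
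\[
e(C_{\sF'})=e(D)+2(\deg\sL+p_aD-1)-HD=2\deg\sL.
\]
Taking $D$ of large gonality, and then $H$ of large degree, proves (c).

For (a), let $D$ be a nonsingular plane cubic and $H$ a line section. Then $e(D)=3$, and the rank $1$ quotients give $e\ge4$. The bundle $\sF$ has rank $2$ and degree $3$, so $f(\sF)=0$ and $e(C)=3$. Thus $(*_1)$ holds. Here $HC=9$, $p_aC=4$ and $h^0(\Oh_C(1))=6$. In both cases $H$ is very ample by the curve embedding theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ex}, (b)]
Put $c=2p-1$. Let $D$ be obtained from $\PP^1$ by glueing $n$ distinct points to a single point $x$ with independent tangent directions. Then $p_aD=n-1$, and $T=m_x/m_x^2$ has dimension $n$. Take $H$ of degree $2n-2+c$, so that $e(D)=c+2$ and $\dim V=n+c$.

Trivialise $\Oh_D(1)$ near $x$. Since $H$ is very ample, $V\to\Oh_D/m_x^2=k\oplus T$ is onto. Its kernel $V_2$ has dimension $c-1>0$. Set $P=\La^{p-1}T$, and let $\pi$ be the composite
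\[
\La^pV\to\La^p(k\oplus T)=\La^pT\oplus(1\wedge P)\to P.
\]
Let $\sG=(\La^pM)(1)\subset\La^pV\otimes\Oh_D(1)$. Then $\pi$ induces a map
\[
\rho\colon\sG\to P\otimes\Oh_D(1).
\]
Write $\sG'$ for its image and $\sN$ for its kernel.

\smallskip
\emph{Step I: $\sG'$ has rank $\binom n{p-1}$, and $\sN$ is generically generated by its sections.} Fix $0\ne v\in V_2$. For $\kappa\in\La^pV$, consider the section
\[
s_\kappa=\partial(v\wedge\kappa)=\kappa\otimes v-v\wedge\partial\kappa\in H^0(\sG).
\]
Since $\pi$ kills all exterior multiples of $v$, we have $\rho(s_\kappa)=\pi(\kappa)\otimes v$. So $\rho$ is onto at every point $y$ with $v(y)\ne0$.

Let $V_y\subset V$ be the space of sections vanishing at such a point. The fibre of $\sN$ at $y$ is $\{\kappa\in\La^pV_y\mid\pi(\kappa)=0\}$. For $\kappa$ in this fibre, $s_\kappa$ is a section of $\sN$ with value $v(y)\kappa$ at $y$.

\smallskip
\emph{Step II: $\chi(\sG')=h^0(\sG')\le\binom np+(c-1)\binom n{p-1}$.} As $c\ge p$, Theorem~\ref{th:Np} and (\ref{eq:K}) give $H^1(\sG)=K_{p-1,2}(D,H)=0$. Hence $H^1(\sG')=0$.

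The sheaf $\sG'$ is generated by the sections $\rho(\partial\alpha)$ with $\alpha\in\La^{p+1}V$. The class of $\rho(\partial\alpha)$ in $P\otimes\Oh_D/m_x^2$ depends only on the image of $\alpha$ in $\La^{p+1}(k\oplus T)$. Write this image as $\gamma+1\wedge\beta$, with $\gamma\in\La^{p+1}T$ and $\beta\in\La^pT$. The class is then $-\partial\beta\in P\otimes T$.

Since $m_x$ kills $P\otimes T$, the whole image of $\sG'$ in $P\otimes\Oh_D/m_x^2$ has dimension at most $\binom np$. The sections of $\sG'$ mapping to zero there lie in $P\otimes V_2$. This gives the bound.

\smallskip
\emph{Step III: for large $n$, the bundle $M_\sG$ has a quotient with $e<0$.} Let $U$ be the image of $H^0(\sG)\to H^0(\sG')$, and let $\sQ_1$ be the kernel of the surjection $U\otimes\Oh_D\to\sG'$. By Steps~I and~II,
\begin{align*}
e(\sQ_1)&=(c+2)\dim U-2h^0(\sG')-d(\sG')\\
&\le c\,h^0(\sG')-d(\sG')\\
&\le\binom n{p-1}\Bigl(\frac cp\,(n-p+1)+c(c-1)-(2n-2+c)\Bigr).
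\end{align*}
This is negative for large $n$, because $c/p<2$.

By the snake lemma, the cokernel of $M_\sG\to\sQ_1$ embeds in the cokernel of $H^0(\sN)\otimes\Oh_D\to\sN$. The latter has finite length by Step~I. So the image of $M_\sG$ in $\sQ_1$ also has $e<0$.

\smallskip
\emph{Step IV: the curve.} Choose a quotient $\sQ$ of $M_\sG$ with $e(\sQ)$ minimal. By Step~III it is nonzero, and by minimality all its subsheaves have $e\le0$. In particular $\sQ$ is torsion free. It contains no copy of $\Oh_D$, so $H^0(\sQ)=0$. Put $\sF=\sQ^\dagger$.

If $\sF'$ is a torsion free quotient of $\sF$, then $(\sF')^\dagger\subset\sQ$, so $f(\sF')=-e((\sF')^\dagger)\ge0$. By (\ref{eq:rope}), $C_\sF$ satisfies $(*_c)$, and in particular $H$ is very ample. By Lemma~\ref{lem:fail}, $H$ does not have property $N_p$.
\end{proof}

\begin{remark}
Assuming $C$ Gorenstein does not restore Green's bound. Suppose that $C$ satisfies $(*_c)$ and that $K_{p,2}(C,H)\ne0$. Choose $m$ with $\om_C(m)$ globally generated, and form the square zero thickening $C'=\Spec_C(\Oh_C\oplus\om_C(m))$. Then $\om_{C'}\cong\Oh_{C'}(-m)$, so $C'$ is Gorenstein.

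For a subcurve $B\subseteq C'$, the image of $\om_C(m)$ in $\Oh_B$ has $e\ge0$ by Lemma~\ref{lem:pos}. The quotient of $\Oh_B$ by this image is a quotient of $\Oh_C$ with $1$-dimensional support, so it has $e\ge c+2$. Hence $C'$ satisfies $(*_c)$. Finally, $K_{p,2}(C,H)$ is the weight $0$ summand of $K_{p,2}(C',H)$, so $N_p$ fails on $C'$ as well.
\end{remark}

\end{document}
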